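\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mprop}[theorem]{Main Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{blemma}[theorem]{The Branch Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pow}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathbf{AD}}
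\newcommand{\PD}{\mathbf{PD}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\set}{set}

\title[MAD families, summable ideals, and determinacy]{Maximal almost disjoint
families, summable ideals, and determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an uncountable compact maximal almost disjoint family modulo the
summable ideal. Thus Mathias' theorem on analytic MAD families does not extend
to all $F_\sigma$ ideals. Among summable ideals, it holds only for the trivial
modifications of $\fin$. On the other hand, we prove it for every countably
iterated Fubini sum of ideals from a class that contains $\mathcal{ED}$ and all
fragmented $F_\sigma$ ideals. We also show that every analytic MAD family modulo
a density ideal is countable, which answers a question of He, Luo and Zhang.
Both non-existence results extend to projective families under $\PD$, and to all
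families under $\AD+V=L(\R)$ or $\AD^+$.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{(A)} Given an ideal $\J$ on a countable set, a family of sets outside
$\J$ is \emph{$\J$-almost disjoint} (\emph{$\J$-AD}) if its pairwise
intersections lie in $\J$. It is \emph{$\J$-MAD} if it is maximal with this
property. For the ideal $\fin$ of finite sets, Mathias \cite{mathias} proved that
no infinite MAD family is analytic. T\"ornquist \cite{toernquist} ruled out
infinite MAD families in Solovay's model, and Neeman and Norwood \cite{nn} did so
under $\AD^+$.

Bakke Haga, Schrittesser and T\"ornquist asked for which Borel ideals such
results persist. Their preprint \cite{bst-pre} asserts that there is no infinite
analytic $\J$-MAD family when $\J$ is an $F_\sigma$ ideal or a countably iterated
Fubini product of $F_\sigma$ ideals, with the corresponding statements under
determinacy. The journal version \cite{bst} claims this only for the iterated
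products $\fin^\alpha$ of $\fin$. Schrittesser and T\"ornquist \cite{st1,st2}
derived the result for $\fin^\alpha$ from the Ramsey property together with a
uniformization principle. He, Luo and Zhang \cite{hlz} recently removed the
uniformization principle and added the ideals $\mathcal{ED}$ and
$\mathcal{ED}_{\mathrm{fin}}$. They ask whether their method reaches every
$F_\sigma$ ideal, and whether the density zero ideal has an uncountable analytic
MAD family.

\medskip

\textbf{(B)} Our first theorem settles the case of the summable ideals
\[
\I_f=\Big\{X\subseteq\omega \Bigm| \sum_{k\in X}f(k)<\infty\Big\},
\]
and shows that the statement for all $F_\sigma$ ideals is false.

\begin{theorem}\label{t.sum}
Let $f\colon\omega\to[0,\infty)$ have divergent sum. Exactly one of the following
holds.
\begin{enumerate}
\item There is an infinite set $R$ such that
$\I_f=\{X\mid X\cap R\text{ is finite}\}$.
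\item There is an uncountable $\I_f$-MAD family which is compact as a subset of
$\Pow(\omega)$.
\end{enumerate}
In particular, \textup{(2)} holds for $f(k)=1/(k+1)$.
\end{theorem}

If $\A$ is $\I_f$-MAD, then $\{a\times\omega\mid a\in\A\}$ is MAD for every Fubini
sum over $\I_f$ of proper ideals on $\omega$. So Theorems 1.3, 1.4 and 3.1 of
\cite{bst-pre} fail in the generality stated there. The argument breaks at
Claim 3.15 of that preprint: it builds two sets with infinite intersection, where
an intersection of infinite submeasure is needed. The results for $\fin^\alpha$
are not affected.

Some restriction on the $F_\sigma$ ideals is therefore necessary, and the next
theorem gives one that suffices. Call a proper ideal a \emph{limsup ideal} if it
has the form
\[
\{X\mid \textstyle\limsup_n\phi_n(X\cap P_n)<\infty\},
\]
where $(P_n)_{n\in\omega}$ partitions the underlying set and $\phi_n$ is a lower
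semi-continuous submeasure on $P_n$. When the $P_n$ are finite, these are the
\emph{fragmented} ideals of Hru\v s\'ak, Rojas-Rebolledo and Zapletal \cite{hrz}.
Examples of limsup ideals are $\fin$, $\mathcal{ED}$,
$\mathcal{ED}_{\mathrm{fin}}$ and the van der Waerden ideal. Let $\mathfrak S$ be
the least class which contains the limsup ideals and is closed under Fubini sums
over limsup ideals. It contains every $\fin^\alpha$.

\begin{theorem}\label{t.fub}
Let $\J\in\mathfrak S$.
\begin{enumerate}
\item No infinite $\J$-MAD family is analytic.
\item Under $\ZF+\mathrm{DC}+\PD$, no infinite $\J$-MAD family is projective.
\item Under $\ZF+\AD+V=L(\R)$, or under $\ZF+\AD^+$, every $\J$-MAD family is
finite.
\end{enumerate}
\end{theorem}

A third kind of behaviour occurs for density ideals, such as the ideal of sets of
asymptotic density zero. Farkas and Soukup \cite{fs} observed that tall density
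ideals have countably infinite MAD families. We show that definable ones can be
no larger.

\begin{theorem}\label{t.dens}
Let $\Z$ be a density ideal.
\begin{enumerate}
\item Every analytic $\Z$-MAD family is countable.
\item Under $\ZF+\mathrm{DC}+\PD$, every projective $\Z$-MAD family is countable.
\item Under $\ZF+\AD+V=L(\R)$, or under $\ZF+\AD^+$, every $\Z$-MAD family is
countable.
\end{enumerate}
\end{theorem}

\medskip

\textbf{(C)} Section~\ref{s.prelim} fixes notation and recalls what we need about
Suslin sets.

Section~\ref{s.sum} proves Theorem~\ref{t.sum}. The members of the family are
unions of sequences of finite blocks, in which each block carries a label coding
its predecessors. This device comes from Banach space theory, namely from the
special sequences of Maurey and Rosenthal \cite{mr} and of Gowers and Maurey
\cite{gm}. The labelled blocks play the part of the asymptotic biorthogonal
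systems of \cite{gm,os}. Horowitz and Shelah \cite{hs} used self-coding to build a
Borel maximal eventually different family, and Schrittesser \cite{sch} obtained
compact ones. As in their work, a given set either is already caught by the
family or has room for a new code. Here that alternative is proved by a convexity
argument followed by a random choice.

Sections~\ref{s.fub} and~\ref{s.dens} prove Theorems~\ref{t.fub}
and~\ref{t.dens}. Taking derivatives of a tree that represents an almost disjoint
family is an idea of T\"ornquist \cite{toernquist}. Working in a small model that
contains the tree, and reducing the problem to a branch lemma, follows
\cite{bst-pre}. We take derivatives along ultrafilters, which removes the need
for higher-dimensional Mathias forcing. Section~\ref{s.post} lists what remains
open.

\section{Notation and Preliminaries}\label{s.prelim}

Our reference for descriptive set theory is \cite{kechris}.

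\subsection{Ideals}
Ideals are proper and contain the finite sets. The sets outside $\J$ are called
\emph{positive}, and they form the co-ideal $\J^+$. A $\J$-AD family is maximal
exactly when every positive set has positive intersection with one of its
members. We write $X\subseteq^*Y$ if $X\setminus Y$ is finite.

A \emph{submeasure} is a monotone subadditive function into $[0,\infty]$ which
vanishes on $\emptyset$ and is finite on singletons. It is \emph{lower
semi-continuous} if its value on any set is the supremum of its values on the
finite subsets. The \emph{Fubini sum} of ideals $\I_k$ on sets $S_k$ over an ideal
$\I$ on $\omega$ consists of the sets $X\subseteq\bigsqcup_kS_k$ with
$\{k\mid X\cap S_k\notin\I_k\}\in\I$. A \emph{density ideal} (see \cite{farah}) is
an ideal of the form $\{X\mid\lim_n\mu_n(X)=0\}$, where $(P_n)$ partitions $\omega$
into finite sets and $\mu_n$ is a finite measure concentrating on $P_n$.

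Here are the examples of limsup ideals mentioned above. For $\fin$, take
$P_n=\{n\}$ and $\phi_n(P_n)=n$. For $\mathcal{ED}$ and
$\mathcal{ED}_{\mathrm{fin}}$, take the counting measure on $\{n\}\times\omega$ and
on $\{n\}\times(n+1)$, respectively. The van der Waerden ideal consists of the sets
that do not contain arbitrarily long arithmetic progressions. For this ideal, let
the $P_n$ be the dyadic intervals. Let $\phi_n(s)$ be the least value of
$k_1+\dots+k_r$ such that $s$ is covered by $r$ sets, the $i$th of which contains
no progression of length $k_i+1$. This works by van der Waerden's theorem, since
every progression of length $k$ has at least $k/4$ consecutive terms in one dyadic
interval.

\subsection{Trees and Suslin sets}
Fix an enumeration of a countable set $S$, so that $\Pow(S)$ is identified with
$2^\omega$. For a tree $T$ on $2\times\kappa$, we write $\pi(w)\subseteq S$ for the
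first coordinate of a branch $w$, and $\pi[T]$ for the set of all such $\pi(w)$.
Sets of the form $\pi[T]$ are \emph{Suslin}. For $t\in T$, let $\set(t)$ be the
finite set of points of $S$ to which the first coordinate of $t$ gives the value
$1$. Two nodes \emph{disagree} if their first coordinates are incomparable.

Suppose that $M$ is a transitive model of $\ZFC$ which contains $T$ and a code for
a Borel set $B\subseteq\Pow(S)^j$. The statement $\pi[T]^j\cap B\neq\emptyset$ says
that a certain tree in $M$ is ill-founded, so it is absolute for $M$. In
particular, if $\pi[T]$ is $\J$-AD for a Borel ideal coded in $M$, or has infinite
intersection with a Borel set coded in $M$, then the same is true in $M$.

\subsection{Small models}
\begin{definition}
A set $\A\subseteq\Pow(S)$ is \emph{tame} if for each real $r$ there are a
transitive model $M$ of $\ZFC$ and a tree $T\in M$ such that $r\in M$,
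$\A=\pi[T]$, and $\Pow(\Pow(\omega))^M$ is countable.
\end{definition}

As usual, a sufficiently large finite fragment of $\ZFC$ is enough here.

\begin{lemma}\label{l.tame}
Analytic sets are tame. Under $\ZF+\mathrm{DC}+\PD$, projective sets are tame.
Under $\ZF+\AD$, Suslin sets are tame.
\end{lemma}

\begin{proof}
For an analytic set, take a countable transitive model containing $r$ and a tree
on $2\times\omega$ that projects to the set.

Under $\PD$, every projective set is the projection of a tree which belongs to a
model $M$ of $\ZFC$ with $\Pow(\Pow(\omega))^M$ countable. This is the inner model
theoretic Lemma 2.4 of \cite{bst-pre}, which has nothing to do with ideals. Apply
it to the disjoint sum of $\A$ and $\{r\}$. Then $r\in M$ by absoluteness.

Under $\AD$, every well-orderable family of subsets of a countable set is
countable. Let $M=L[T,r]$, and apply this first to $\Pow(\omega)^M$ and then to
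$\Pow(\Pow(\omega))^M$.
\end{proof}

The following consequence of the $\Sigma^2_1$ basis theorem is due to Solovay and
to Martin and Steel for $L(\R)$, and to Woodin for $\AD^+$; see
\cite{ms,kw,steeltrang}.

\begin{fact}\label{f.basis}
Assume $\AD+V=L(\R)$, or assume $\AD^+$. Let $\theta(\A)$ be a statement with real
parameters whose quantifiers range over reals and integers. If some set of reals
$\A$ satisfies $\theta$, then some Suslin set does.
\end{fact}

\section{Summable ideals}\label{s.sum}

\begin{assumption}\label{a.sum}
In this section, except in the proof of Theorem~\ref{t.sum}, the function
$f\colon\omega\to(0,1]$ tends to $0$ and has divergent sum, and $\J=\I_f$.
\end{assumption}

The \emph{levels} $L_n=\{k\mid 2^{-n-1}<f(k)\le2^{-n}\}$ are finite and partition
$\omega$. For $X\subseteq\omega$, put
\[
X(n)=X\cap L_n,\qquad \mu(X)=\sum_n2^{-n}|X(n)|.
\]
Then $\J=\{X\mid\mu(X)<\infty\}$. For $h\ge1$, let $E_h$ be the set of positive odd
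multiples of $2^h$, and put
\[
\delta_h=4\cdot2^{-2^h},\qquad \varepsilon_h=25\cdot2^{-h/4}.
\]

\begin{definition}
A finite set $Y\subseteq\omega$ is an \emph{$h$-block} if $1\le\mu(Y)\le2$ and,
whenever $Y(n)\neq\emptyset$,
\[
n\ge h,\qquad |Y(n)|\le|L_n|/h,\qquad \log_2|Y(n)|\in E_h.
\]
The number $h$ is determined by $Y$. We call it the \emph{label} $h(Y)$ of $Y$. The
largest $n$ with $Y(n)\ne\emptyset$ is denoted by $\tp(Y)$.
\end{definition}

Fix an injection $\sigma$ from the finite sequences of finite subsets of $\omega$
into the positive integers, such that $\sigma(p)>n$ whenever a term of $p$ meets
$L_n$. A finite or infinite sequence of blocks $(Y_i)$ is \emph{special} if
\[
h(Y_i)=\sigma(Y_0,\dots,Y_{i-1})\quad\text{for every }i.
\]
In that case $h(Y_i)\le\tp(Y_i)<h(Y_{i+1})$. So the labels increase strictly, and
the terms lie on successive intervals of levels. Also, the label of a term
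determines all earlier terms.

\begin{definition}\label{d.good}
We define the \emph{good} blocks by recursion on $\tp$. An $h$-block $Z$ is good if
\begin{equation}\label{e.good}
\sum_{i:\,h(Y_i)>h}\mu(Z\cap Y_i)\le\varepsilon_h
\end{equation}
for every finite special sequence $(Y_i)$ of good blocks in which every term has
$\tp(Y_i)<\tp(Z)$. A \emph{good sequence} is a special sequence of good blocks.

Let $\A$ be the set of unions of infinite good sequences. Let $K$ be the closure in
$\Pow(\omega)$ of the set of unions of finite good sequences, the empty sequence
included.
\end{definition}

The next two statements are proved in Sections~\ref{ss.good} and~\ref{ss.find}.

\begin{lemma}\label{l.ad}
The family $\A$ is $\J$-AD, and $\A=K\cap\J^+$.
\end{lemma}

\begin{mprop}\label{mp.sum}
Suppose that $X\in\J^+$ and that $X\cap x\in\J$ for all $x\in K$. Then $X$ contains
a good $h$-block for every $h\ge1$.
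\end{mprop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{t.sum}]
To begin with, let $f$ be as in Assumption~\ref{a.sum}.

\emph{The family $\A$ is maximal.} Suppose that $X\in\J^+$ and $X\cap a\in\J$ for
all $a\in\A$. Since $K\setminus\A\subseteq\J$, the Main Proposition applies to $X$.
So we can recursively choose good blocks $Y_i\subseteq X$ with labels
$\sigma(Y_0,\dots,Y_{i-1})$. Their union is a member of $\A$ contained in $X$, a
contradiction.

\emph{The family $\A$ is uncountable.} Suppose that $\A=\{a_i\mid i\in\omega\}$,
possibly with repetitions. Because $|Y(n)|\le|L_n|/h(Y)$ for every block $Y$, the
set $a_0\cup\dots\cup a_i$ covers at most half of $L_n$ for all large $n$. Hence
there is a finite set $s_i$ disjoint from it with $\mu(s_i)\ge i$. The set
$\bigcup_is_i$ is positive and has finite intersection with each $a_i$. This
contradicts maximality.

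\emph{Passing to a compact family.} The set $\A=K\cap\J^+$ is an uncountable
$G_\delta$, so it contains a Cantor set. Hence there is a continuous injection
$g\colon K\to\A$. Let $C=g[K]$, and for $x\in K$ put
\[
r(x)=\{k\in x\mid x\cap(k+1)\neq c\cap(k+1)\text{ for all }c\in C\}.
\]
The map $r$ is continuous. If $x\in C$, then $r(x)=\emptyset$. If $x\notin C$, then
$x\setminus r(x)$ is finite, because $C$ is closed. Consider the compact family
\[
\A^*=\{r(x)\cup g(x)\mid x\in K\}\subseteq\J^+.
\]
By Lemma~\ref{l.ad}, any two distinct members of $K$ have intersection in $\J$. So
for $x\ne y$, the sets $r(x)\cap r(y)$ and $g(x)\cap g(y)$ are in $\J$. The set
$r(x)\cap g(y)$ is in $\J$ too, since either $r(x)=\emptyset$ or $x\notin C$, and in
the second case $x\ne g(y)$. Thus $\A^*$ is $\J$-AD and uncountable. Each $a\in\A$
is almost contained in a member of $\A^*$: either $a=g(x)$ for some $x$, or
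$a\subseteq^*r(a)$. Therefore $\A^*$ is maximal.

\emph{The general case.} Now let $f$ be any non-negative function with divergent
sum. If $\{k\mid f(k)<\eta\}\in\I_f$ for some $\eta>0$, then (1) holds with
$R=\{k\mid f(k)\ge\eta\}$. Otherwise, choose disjoint finite sets
$s_j\subseteq\{k\mid 0<f(k)<2^{-j}\}$, on each of which $f$ sums to at least $1$.
The restriction of $f$ to $Q=\bigcup_js_j$ satisfies Assumption~\ref{a.sum}, so we
obtain an uncountable compact MAD family on $Q$. Adding the set $\omega\setminus Q$
to it, if that set is positive, gives (2). The two alternatives exclude each other
by Mathias' theorem \cite{mathias}.
\end{proof}

\subsection{Properties of good sequences}\label{ss.good}

\begin{lemma}\label{l.overlap}
Let $Y$ and $Z$ be blocks and let $H\ge1$. Let $N\subseteq\omega$ be such that for
each $n\in N$, both $Y(n)$ and $Z(n)$ are non-empty and
\[
\bigl|\log_2|Y(n)|-\log_2|Z(n)|\bigr|\ge2^H.
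\]
Then $\sum_{n\in N}\mu(Y(n)\cap Z(n))\le\delta_H$. In particular, if $h(Z)<h(Y)$,
then $\mu(Y\cap Z)\le\delta_{h(Z)}$.
\end{lemma}

\begin{proof}
For $n\in N$ we have $|Y(n)\cap Z(n)|\le2^{-2^H}(|Y(n)|+|Z(n)|)$. Multiply by
$2^{-n}$, sum over $n$, and use $\mu(Y)+\mu(Z)\le4$. For the last statement, note
that if $h<h'$, then the difference of a member of $E_h$ and a member of $E_{h'}$
is an odd multiple of $2^h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.ad}]
Members of $\A$ are positive, since blocks have measure at least $1$.

Let $(Y_i)$ be an infinite good sequence and let $Z$ be a good $h$-block. The terms
with $\tp(Y_i)<\tp(Z)$ form a finite good sequence, to which \eqref{e.good}
applies. Of the remaining terms, only the first can meet $Z$. So
Lemma~\ref{l.overlap} gives
\begin{equation}\label{e.good2}
\sum_{i:\,h(Y_i)>h}\mu(Z\cap Y_i)\le\varepsilon_h+\delta_h.
\end{equation}
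Let $(Z_j)$ be a different infinite good sequence. Since $\sigma$ is injective,
$h(Y_i)=h(Z_j)$ for only finitely many pairs $(i,j)$. By \eqref{e.good2}, the pairs
with $h(Y_i)>h(Z_j)$ contribute at most $\sum_h(\varepsilon_h+\delta_h)<\infty$ to
$\sum_{i,j}\mu(Y_i\cap Z_j)$. By symmetry, the same holds for the pairs with
$h(Y_i)<h(Z_j)$. Thus $\A$ is $\J$-AD.

Clearly $\A\subseteq K$. Conversely, suppose that $\mu(x)=\infty$ and that $x$ is
the limit of the unions of finite good sequences $p^j$. Given $i$, choose $n$ such
that $x$ has measure greater than $2(i+1)$ in $L_0\cup\dots\cup L_n$. For large $j$,
at least $i+2$ terms of $p^j$ meet this finite set, so the first $i+1$ terms are
contained in it. After passing to a diagonal subsequence, we may therefore assume
that for each $i$ the $i$th term of $p^j$ is eventually equal to a fixed block
$Y_i$. Then $(Y_i)$ is an infinite good sequence. In any special sequence, the
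terms with index at least $i$ are disjoint from $L_0\cup\dots\cup L_i$. Hence
$x=\bigcup_iY_i\in\A$.
\end{proof}

\subsection{Finding good blocks}\label{ss.find}

Fix $X$ and $h$ as in Main Proposition~\ref{mp.sum}. We first decide how many points
to take from each $X(n)$, in such a way that a random choice meets each fixed
member of $K$ in a set of small expected measure. This is not yet enough, because
the sequence in \eqref{e.good} may depend on the outcome. The labels deal with
this: once a special sequence contains a block that meets the outcome in an
unexpectedly large set, all of its later labels record that block.

\begin{lemma}\label{l.convex}
There are a finite set $N\subseteq\omega\setminus h$ and numbers $e_n\in E_h$, for
$n\in N$, such that
\[
2^{e_n}\le|X(n)|/h,\qquad 1\le\sum_{n\in N}2^{e_n-n}\le2,
\]
and such that the measure
\[
m(Y)=\sum_{n\in N}\frac{2^{e_n}}{|X(n)|}\,\mu(Y\cap X(n))
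\]
satisfies $m(x)\le2^{-h}$ for all $x\in K$. Here $X$ may first be replaced by a
positive subset.
\end{lemma}

\begin{proof}
Let $R=2^{2^{h+1}}$, and choose $n_0\ge h$ with $R2^{1-n_0}\le1$. Shrink $X$ so that
$X(n)=\emptyset$ for $n<n_0$ and $\mu(X(n))\le1$ for all $n$. We can keep $X$
positive, since a set $X(n)$ of measure greater than $1$ has a subset of measure
exactly $1$. Divide $X$ into finite sets $B_0,B_1,\dots$, each a union of
consecutive sets $X(n)$, with
\[
h(R+1)\le\mu(B_k)\le h(R+1)+1.
\]

The functions $g_k(x)=\mu(x\cap B_k)$ are continuous and uniformly bounded on the
compact space $K$. They tend to $0$ pointwise, because
$\sum_kg_k(x)=\mu(x\cap X)<\infty$. By dominated convergence they tend to $0$ weakly
in $C(K)$. By Mazur's theorem, $0$ is therefore in the norm closure of their convex
hull. Fix a finite convex combination with $\sum_k\alpha_kg_k\le2^{-h}$ on $K$.

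For $n$ with $\emptyset\ne X(n)\subseteq B_k$, put $y_n=\alpha_k|X(n)|/h$. Then
$\sum_n2^{-n}y_n\ge R+1$. The indices with $y_n<R$ contribute at most
$R2^{1-n_0}\le1$ to this sum, and we discard them. The set $E_h$ is an arithmetic
progression with first term $2^h$ and difference $\log_2R$. So for each of the
finitely many remaining $n$, there is $e_n\in E_h$ with
\[
y_n/R<2^{e_n}\le y_n.
\]
The numbers $2^{e_n-n}$ add up to at least $1$, and each of them is at most
$\mu(X(n))\le1$. Hence they add up to a number in $[1,2]$ on a suitable set $N$ of
indices. Finally, $2^{e_n}/|X(n)|\le\alpha_k$ when $X(n)\subseteq B_k$, and so
$m(x)\le\sum_k\alpha_kg_k(x)\le2^{-h}$ for $x\in K$.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{mp.sum}]
Take $N$, $(e_n)$ and $m$ from Lemma~\ref{l.convex}. Independently for each
$n\in N$, let $Z(n)$ be a uniformly random subset of $X(n)$ of size $2^{e_n}$. Put
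$Z=\bigcup_{n\in N}Z(n)$. Every outcome $Z$ is an $h$-block contained in $X$.

\emph{Lucky blocks.} Let $Y$ be a fixed $H$-block. The expectation of
$\mu(Z\cap Y)$ is $m(Y)$. Each variable $|Z(n)\cap Y|$ is hypergeometric, so its
variance is at most its mean, which is at most $|Y(n)|$. Since $Y(n)=\emptyset$ for
$n<H$, we get
\[
\operatorname{Var}\mu(Z\cap Y)\le\sum_{n\ge H}4^{-n}|Y(n)|\le2^{-H}\mu(Y)\le2^{1-H}.
\]
Call $Y$ \emph{lucky} if $\mu(Z\cap Y)>m(Y)+2^{-H/4}$. By Chebyshev's inequality,
this has probability at most $2^{1-H/2}$.

\emph{Bad levels.} Let $n\in N$ and $H>h$. The open interval
$(e_n-2^H,\,e_n+2^H)$ contains at most one multiple of $2^{H+1}$. So it meets
$E_{H'}$ for at most one $H'>H$. Suppose that there is such an $H'$, and that
$H'=\sigma(p)$ for a special sequence $p$ which has a term with label $H$. Then we
denote this term by $Y^{n,H}$. Otherwise $Y^{n,H}$ is undefined. The point is that
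$Y^{n,H}$ does not depend on the outcome $Z$.

Call $n\in N$ \emph{bad} if $Y^{n,H}$ is defined and lucky for some $H>h$. The
probability of this is at most $\sum_{H>h}2^{1-H/2}<5\cdot2^{-h/2}$. The numbers
$\mu(Z(n))=2^{e_n-n}$ are not random, and their sum is at most $2$. Taking
expectations, we find an outcome $Z$ with
\begin{equation}\label{e.bad}
\sum_{n\text{ bad}}\mu(Z(n))\le10\cdot2^{-h/2}.
\end{equation}
Fix this outcome. We show that it is good.

\emph{Verification of \eqref{e.good}.} Let $(Y_i)$ be a finite good sequence, and
consider only its terms with label greater than $h$. The $Y_i$ are disjoint, their
labels are distinct, and their union is in $K$. So the terms that are not lucky
contribute at most
\begin{equation}\label{e.unlucky}
m\Big(\bigcup_iY_i\Big)+\sum_{H>h}2^{-H/4}\le2^{-h}+6\cdot2^{-h/4}
\end{equation}
to the left side of \eqref{e.good}.

The first lucky term contributes at most $\delta_h$, by Lemma~\ref{l.overlap}. Let
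$Y$ be a later lucky term, let $Y^-$ be the last lucky term before it, and put
$H=h(Y^-)$. We claim that if $n\in N$ is not bad and $Y(n)\neq\emptyset$, then
\[
\bigl|\log_2|Y(n)|-e_n\bigr|\ge2^H.
\]
Suppose not. Then $(e_n-2^H,\,e_n+2^H)$ meets $E_{h(Y)}$, and $h(Y)>H$. Moreover
$h(Y)=\sigma(p)$, where $p$ is the sequence of all terms preceding $Y$, and $Y^-$ is
the term of $p$ with label $H$. So $Y^{n,H}=Y^-$, which is lucky. This makes $n$
bad, and the claim follows.

By the claim and Lemma~\ref{l.overlap}, the part of $Z\cap Y$ on levels that are
not bad has measure at most $\delta_H$. Different terms $Y$ give different values of
$H$. Using \eqref{e.bad} for the bad levels, we see that the lucky terms together
contribute at most
\begin{equation}\label{e.lucky}
\sum_{H\ge h}\delta_H+10\cdot2^{-h/2}\le8\cdot2^{-h}+10\cdot2^{-h/2}.
\end{equation}
The bounds \eqref{e.unlucky} and \eqref{e.lucky} add up to at most
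$25\cdot2^{-h/4}=\varepsilon_h$.
\end{proof}

\section{Iterated Fubini sums of limsup ideals}\label{s.fub}

It is convenient to describe the members of $\mathfrak S$ by trees. Let
$W\subseteq\omega^{<\omega}$ be a well-founded tree in which each node $\nu$ either
is terminal or has all the $\nu\conc k$, $k\in\omega$, as successors. Assume that the
root $\emptyset$ is not terminal. Let $S$ be the set of terminal nodes, and let a
limsup ideal $\J_\nu$ on $\omega$ be given for each non-terminal $\nu$.

A set $X\subseteq S$ is \emph{positive at} a terminal node $\nu$ if $\nu\in X$. It is
\emph{positive at} a non-terminal node $\nu$ if
\[
\{k\mid X\text{ is positive at }\nu\conc k\}\notin\J_\nu.
\]
The sets that are not positive at the root form a Borel ideal. By induction, every
member of $\mathfrak S$ is isomorphic to an ideal of this form.

\begin{assumption}
Throughout this section, $\J$ is the ideal on $S$ given by $W$ and $(\J_\nu)$.
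\end{assumption}

\begin{mprop}\label{mp.fub}
No infinite tame $\J$-AD family is maximal.
\end{mprop}

\begin{proof}[Proof of Theorem~\ref{t.fub}]
Parts (1) and (2) follow from the Main Proposition and Lemma~\ref{l.tame}. Under the
hypotheses of (3), if there were an infinite $\J$-MAD family, then by
Fact~\ref{f.basis} there would be a Suslin one. That family would be tame by
Lemma~\ref{l.tame}.
\end{proof}

\subsection{Decisive ultrafilters}

Let $\I$ be a limsup ideal on $\omega$, given by $(P_n)$ and $(\phi_n)$. We call the
$P_n$ its \emph{pieces}; they belong to $\I$. For $m\ge1$, a finite set $s$ is
\emph{$m$-large} if $s\subseteq P_n$ and $\phi_n(s)\ge m$ for some $n\ge m$. By lower
semi-continuity, a set is $\I$-positive exactly when it has an $m$-large subset for
every $m$.

\begin{definition}
Let $\F$ be a \emph{hereditary} family, that is, a family of finite subsets of
$\omega$ closed under taking subsets. A set $Y$ \emph{follows} $\F$ if
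$Y\cap P_n\in\F$ for all but finitely many $n$. It \emph{avoids} $\F$ if for some $m$,
no $m$-large subset of $Y$ is in $\F$. An ultrafilter $\U\subseteq\I^+$ is
\emph{decisive} for $\I$ if for every hereditary $\F$, some member of $\U$ follows
or avoids $\F$.
\end{definition}

The next lemma adapts the familiar argument of Mathias \cite{mathias} about the
co-ideal of an almost disjoint family.

\begin{lemma}\label{l.decisive}
Assume the Continuum Hypothesis. Let $\B$ be an $\I$-AD family, possibly empty, and
let $\HH$ consist of the sets outside the ideal generated by $\I\cup\B$. Then every
member of $\HH$ belongs to a decisive ultrafilter $\U\subseteq\HH$.
\end{lemma}

\begin{proof}
We begin with a diagonalization.

\begin{claim}
Let $Y_1\supseteq Y_2\supseteq\cdots$ be in $\HH$. Let $\F$ be a hereditary family
such that no subset of $Y_1$ in $\HH$ avoids $\F$. Then some $Y\in\HH$ follows $\F$
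and satisfies $Y\subseteq^*Y_m$ for all $m$.
\end{claim}

To prove this, we try to choose distinct $b_0,b_1,\ldots\in\B$. Suppose that
$b_0,\dots,b_{j-1}$ have been chosen. Each set
$Y_m\setminus(b_0\cup\dots\cup b_{j-1})$ is in $\HH$, so it does not avoid $\F$.
Choose an $m$-large subset of it which belongs to $\F$, using a different piece for
each $m$, and let $C_j$ be the union of these sets. Then $C_j\in\I^+$, each
$C_j\cap P_n$ is in $\F$, and $C_j\subseteq^*Y_m$ for all $m$. If $C_j\in\HH$, we are
done. Otherwise there is $b_j\in\B$ with $C_j\cap b_j\in\I^+$, and $b_j$ differs from
$b_0,\dots,b_{j-1}$.

Suppose that this process never stops. For all $j\ge0$ and $m\ge1$, choose an
$m$-large set $s_{j,m}\subseteq C_j\cap b_j\cap Y_{j+m}$, using a different piece for
each pair $(j,m)$. Let $Y$ be the union of all the $s_{j,m}$. It follows $\F$, since
$\F$ is hereditary, and it is almost contained in every $Y_m$. It has positive
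intersection with every $b_j$, so it is in $\HH$. This proves the claim.

Applied to $\F=[\omega]^{<\omega}$, the claim shows that countable
$\subseteq^*$-decreasing sequences in $\HH$ have lower bounds in $\HH$. Applied to a
constant sequence, it shows that for any hereditary $\F$, each member of $\HH$ has a
subset in $\HH$ which follows or avoids $\F$. Also, for any $D\subseteq\omega$, each
member of $\HH$ has a subset in $\HH$ which is contained in $D$ or disjoint from $D$.
There are $\aleph_1$ many families $\F$ and sets $D$. So, starting from the given
set, we can build a $\subseteq^*$-decreasing $\omega_1$-sequence in $\HH$ which deals
with all of them. Together with the cofinite sets, it generates the required
ultrafilter.
\end{proof}

Suppose that a decisive ultrafilter $\U_\nu$ for $\J_\nu$ is given for each
non-terminal $\nu\in W$. Define ``$X$ is \emph{full at} $\nu$'' by the same recursion
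as ``$X$ is positive at $\nu$'', with membership in $\U_\nu$ in place of
non-membership in $\J_\nu$. By induction, the sets that are full at $\nu$ form a
filter, and they are all positive at $\nu$.

\begin{lemma}\label{l.notfull}
Assume the Continuum Hypothesis, and let $\A$ be an infinite $\J$-AD family. Then
the $\U_\nu$ can be chosen so that no member of $\A$ is full at the root.
\end{lemma}

\begin{proof}
Take distinct $a_0,a_1,\ldots\in\A$. By choosing large sets in distinct pieces, find
pairwise disjoint sets $D_i\notin\J_\emptyset$ such that $a_i$ is positive at
$\langle k\rangle$ for all $k\in D_i$.

For non-terminal $\nu\ne\emptyset$, we choose $\U_\nu$ by Lemma~\ref{l.decisive} with
$\B=\emptyset$. If $\nu(0)\in D_i$ and $a_i$ is positive at $\nu$, we require that
$\U_\nu$ contain $\{k\mid a_i\text{ is positive at }\nu\conc k\}$. By induction on
rank, $a_i$ is full at each $\nu$ with $\nu(0)\in D_i$ at which it is positive.

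For $a\in\A$, put $D(a)=\{k\mid a\text{ is full at }\langle k\rangle\}$. Then
$D(a_i)\supseteq D_i$. If $a\ne b$, then $a\cap b$ is positive at $\langle k\rangle$
for each $k\in D(a)\cap D(b)$, and hence $D(a)\cap D(b)\in\J_\emptyset$. Thus
$\B=\{D(a)\mid a\in\A\}\setminus\J_\emptyset$ is an infinite $\J_\emptyset$-AD family.
It follows that $\omega$ is not in the ideal generated by $\J_\emptyset\cup\B$.
Lemma~\ref{l.decisive} now gives a decisive $\U_\emptyset$ which contains no $D(a)$.
\end{proof}

\subsection{The Branch Lemma}

Let $\A$ be an infinite tame $\J$-AD family. Take $M$ and $T$ witnessing tameness,
such that $M$ contains a real coding $W$ and all the pieces and submeasures. In $M$,
the poset of countable partial functions from $\omega_1$ to $\Pow(\omega)$ has size
continuum. So only countably many of its subsets lie in $M$, and there is a filter
$G\in V$ which is generic for it over $M$. The model $M[G]$ satisfies the Continuum
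Hypothesis and has the same reals as $M$.

We work in $M[G]$ until the end of the proof of the Branch Lemma. There $\pi[T]$ is
an infinite $\J$-AD family. Fix ultrafilters $\U_\nu$ for it as in
Lemma~\ref{l.notfull}.

A \emph{position} is a pair $(t,F)$ such that $t\in T$, the set $F\subseteq W$ is
finite, $\emptyset\in F$, and $F\cap S\subseteq\set(t)$. A set $\Gamma$ of positions
is \emph{monotone} if $(t,F')\in\Gamma$ whenever $(t,F)\in\Gamma$ and
$\emptyset\in F'\subseteq F$. For $s\subseteq\omega$, write
$\nu\conc s=\{\nu\conc k\mid k\in s\}$.

We define a decreasing sequence of sets of positions. Let $\Gamma_0$ be the set of
all positions, and take intersections at limit stages. For a position $(t,F)$ and a
non-terminal $\nu\in F$, put
\[
\F_\alpha(t,F,\nu)=\{s\in[\omega]^{<\omega}\mid
(\exists t'\supsetneq t)\;(t',F\cup\nu\conc s)\in\Gamma_\alpha\}.
\]
Let $\Gamma_{\alpha+1}$ consist of those $(t,F)\in\Gamma_\alpha$ such that for every
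non-terminal $\nu\in F$, no member of $\U_\nu$ avoids $\F_\alpha(t,F,\nu)$. Here and
below, ``large'', ``follows'' and ``avoids'' refer to $\J_\nu$.

By induction, each $\Gamma_\alpha$ is monotone, and so each $\F_\alpha(t,F,\nu)$ is
hereditary. Write $\Gamma_\infty$ and $\F_\infty$ for the eventual values. Since the
ultrafilters are decisive, we have:
\begin{equation}\label{e.follow}
\begin{gathered}
\text{if $(t,F)\in\Gamma_\infty$ and $\nu\in F$ is non-terminal,}\\
\text{then some member of $\U_\nu$ follows $\F_\infty(t,F,\nu)$.}
\end{gathered}
\end{equation}

\begin{blemma}\label{l.branch}
$\Gamma_\infty=\emptyset$.
\end{blemma}

\begin{proof}
Suppose not. Call $t\in T$ \emph{alive} if $(t,\{\emptyset\})\in\Gamma_\infty$. By
monotonicity, $t$ is alive whenever $(t,F)\in\Gamma_\infty$ for some $F$.

We first show that alive nodes never disagree. Suppose that $(t^0,F)$ and $(t^1,F)$
are in $\Gamma_\infty$, that $\nu\in F$ is non-terminal, and that $m\ge1$. By
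\eqref{e.follow}, a single set in $\U_\nu$ follows both $\F_\infty(t^0,F,\nu)$ and
$\F_\infty(t^1,F,\nu)$. This set is positive, so the two families have a common
$m$-large member $s$. We may therefore extend $t^0$ and $t^1$ properly and replace
$F$ by $F\cup\nu\conc s$, with both positions remaining in $\Gamma_\infty$.

Start from two alive nodes and $F=\{\emptyset\}$, and repeat this step $\omega$ times.
Arrange that each non-terminal node which ever enters $F$ is treated with arbitrarily
large $m$. We obtain two branches of $T$, with projections $a^0$ and $a^1$. By
induction on rank, $a^0\cap a^1$ is positive at every node which enters $F$, and in
particular at the root. So $a^0=a^1$, and the two original nodes do not disagree.

Every alive node has a proper extension which is alive. Hence there is $a\in\pi[T]$
such that $\set(t)\subseteq a$ for all alive $t$. Let $F^*$ be the union of all sets
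$F$ that occur in positions of $\Gamma_\infty$. We show by induction on rank that $a$
is full at every $\nu\in F^*$. For terminal $\nu$, this holds by the choice of $a$.
For non-terminal $\nu$, \eqref{e.follow} gives $Y\in\U_\nu$ such that
$\nu\conc k\in F^*$ for all $k\in Y$ outside finitely many pieces. These $k$ form a
set in $\U_\nu$, so $a$ is full at $\nu$ by the induction hypothesis.

In particular, $a$ is full at the root. This contradicts the choice of the $\U_\nu$.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{mp.fub}]
We return to $V$, where $\Pow(\omega)^{M[G]}$ is countable. Fix an enumeration of
it. Each $\U_\nu$ is now a countable family of $\J_\nu$-positive sets, closed under
finite intersections. For each $m$, take the first $m$-large subset of the
intersection of its first $m$ members, and let $X_\nu$ be the union of these sets.
Then $X_\nu\notin\J_\nu$, and $X_\nu\subseteq^*Y$ for all $Y\in\U_\nu$. Put
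\[
X=\{\tau\in S\mid \tau(i)\in X_{\tau\restriction i}\text{ for all }i<|\tau|\}.
\]
By induction on rank, $X$ is positive at each $\nu\in W$ which satisfies
$\nu(i)\in X_{\nu\restriction i}$ for all $i<|\nu|$. So $X\notin\J$. We show that
$a\cap X\in\J$ for every $a\in\A$, which completes the proof.

Suppose that $a=\pi(w)$ for a branch $w$ of $T$ in $V$, and that $a\cap X\notin\J$.
Call a position $(t,F)$ \emph{true} if $t$ is an initial segment of $w$ and $a\cap X$
is positive at every node of $F$. The position $(\emptyset,\{\emptyset\})$ is true. By
the Branch Lemma, there is a least $\alpha$ such that some true position $(t,F)$ is
not in $\Gamma_{\alpha+1}$. All true positions then belong to $\Gamma_\alpha$.

Since $(t,F)\in\Gamma_\alpha\setminus\Gamma_{\alpha+1}$, there are a non-terminal
$\nu\in F$, a set $Y\in\U_\nu$ and a number $m$ such that no $m$-large subset of $Y$
is in $\F_\alpha(t,F,\nu)$. The set
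\[
D=\{k\mid a\cap X\text{ is positive at }\nu\conc k\}
\]
is $\J_\nu$-positive, and $D\subseteq X_\nu\subseteq^*Y$. Choose an $m$-large set
$s\subseteq D\cap Y$. If $t'$ is a long enough initial segment of $w$, then
$(t',F\cup\nu\conc s)$ is a true position, and so it belongs to $\Gamma_\alpha$. Thus
$s\in\F_\alpha(t,F,\nu)$, a contradiction.
\end{proof}

\section{Density ideals}\label{s.dens}

\begin{assumption}
In this section, $\Z$ is the density ideal given by $(P_n)$ and $(\mu_n)$, and
$\|X\|=\limsup_n\mu_n(X)$.
\end{assumption}

\begin{mprop}\label{mp.dens}
Let $\A$ be a tame $\Z$-AD family. Suppose that for some $\varepsilon>0$, infinitely
many $a\in\A$ satisfy $\|a\|>\varepsilon$. Then $\A$ is not maximal.
\end{mprop}

\begin{proof}[Proof of Theorem~\ref{t.dens}]
A countable union of finite sets of reals is countable, even in $\ZF$. So every
uncountable $\Z$-AD family has infinitely many members with $\|a\|>\varepsilon$, for
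some $\varepsilon>0$. Now apply the Main Proposition, Lemma~\ref{l.tame} and
Fact~\ref{f.basis}, as in the proof of Theorem~\ref{t.fub}.
\end{proof}

\subsection{The ultrafilter}
Let $\A$ and $\varepsilon$ be as in the Main Proposition, with $\varepsilon$ rational.
Take $M$ and $T$ witnessing tameness, with $(P_n)$ and $(\mu_n)$ in $M$. We work in
$M$ until the end of the proof of Lemma~\ref{l.branch2}.

By absoluteness, there are distinct $a_0,a_1,\ldots\in\pi[T]$ with
$\|a_i\|>\varepsilon$. Choose pairwise disjoint infinite sets $D_i$ such that
$\mu_n(a_i)>\varepsilon$ for $n\in D_i$, and let $D=\bigcup_iD_i$. For $n\in D_i$, let
$Q_n\subseteq a_i\cap P_n$ be minimal under inclusion with $\mu_n(Q_n)>\varepsilon$.
Then either $Q_n$ is a singleton or $\mu_n(Q_n)\le2\varepsilon$. Define probability
measures
\[
\lambda_n(x)=\mu_n(x\cap Q_n)/\mu_n(Q_n)\qquad(n\in D).
\]
If $x\in\Z$, then $\lambda_n(x)\to0$. Conversely, if $x\subseteq\bigcup_{n\in D}Q_n$
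and $\lambda_n(x)\to0$, then $x\in\Z$. Both statements also hold in $V$.

For $a\in\pi[T]$ and $\delta>0$, put $D(a,\delta)=\{n\in D\mid\lambda_n(a)>\delta\}$.
If $a\neq a_i$, this set has finite intersection with $D_i$, because
$\lambda_n(a)=\lambda_n(a\cap a_i)$ for $n\in D_i$. So no finite union of sets
$D(a,\delta)$ is cofinite in $D$. Fix a non-principal ultrafilter $\U$ on $D$ which
contains none of them.

\subsection{The Branch Lemma for density ideals}
Fix a rational $\delta>0$. Let $T_0=T$, take intersections at limit stages, and put
\begin{align*}
R_\alpha(t)&=\{n\in D\mid(\exists t'\in T_\alpha)\;
t'\supsetneq t\text{ and }\lambda_n(\set(t'))>\delta\},\\
T_{\alpha+1}&=\{t\in T_\alpha\mid R_\alpha(t)\in\U\}.
\end{align*}
Write $T_\infty$ and $R_\infty$ for the eventual values.

\begin{blemma}\label{l.branch2}
$T_\infty=\emptyset$.
\end{blemma}

\begin{proof}
Let $\mathcal C$ be the set of projections of those branches of $T$ which have
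infinitely many initial segments in $T_\infty$. Each node of $T_\infty$ has a proper
extension in $T_\infty$, so it lies on such a branch.

We claim that $\mathcal C$ is finite. If not, choose an integer $r>1/\delta$ and
pairwise disagreeing nodes $t^1,\dots,t^r\in T_\infty$. The set
$\bigcap_jR_\infty(t^j)$ is in $\U$, so it contains arbitrarily large $n$. For any such
$n$, we can extend every $t^j$ within $T_\infty$ to a node $t'$ with
$\lambda_n(\set(t'))>\delta$. Repeating this gives distinct
$b_1,\dots,b_r\in\pi[T]$ such that $\sum_j\lambda_n(b_j)>r\delta$ for infinitely many
$n$. This is impossible, since $r\delta>1$ and
\[
\sum_j\lambda_n(b_j)\le1+\sum_{j<l}\lambda_n(b_j\cap b_l)\longrightarrow1.
\]

If there were a node $t\in T_\infty$, we would now have
$R_\infty(t)\subseteq\bigcup_{a\in\mathcal C}D(a,\delta)$. The left side is in $\U$ and
the right side is not.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{mp.dens}]
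In $V$, the family $\U$ is countable. Take an infinite set $D^*\subseteq D$ which is
almost contained in each of its members, and put $X=\bigcup_{n\in D^*}Q_n$. Then
$X\notin\Z$.

Let $a=\pi(w)$ for a branch $w$ of $T$ in $V$, and let $\delta>0$ be rational. By the
Branch Lemma for this $\delta$, there is a least $\alpha$ such that some initial
segment $t$ of $w$ is not in $T_{\alpha+1}$. All initial segments of $w$ are then in
$T_\alpha$. Since each $Q_n$ is finite, every $n\in D$ with $\lambda_n(a)>\delta$
belongs to $R_\alpha(t)$. This set lies in $M$ and not in $\U$, so it has finite
intersection with $D^*$.

As $\delta$ was arbitrary, $\lambda_n(a\cap X)\to0$. Hence $a\cap X\in\Z$ for every
$a\in\A$.
\end{proof}

\section{Postscript: Where is the dividing line?}\label{s.post}

Question 6.1 of \cite{bst-pre} asks for a dichotomy that separates the Borel ideals
with definable infinite MAD families from those without. Theorem~\ref{t.sum} gives
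one for summable ideals. We do not have one in general, even for $F_\sigma$ ideals.
The summable ideal is a P-ideal, and this suggests a first test case.

\begin{question}
Does every tall $F_\sigma$ P-ideal have an infinite Borel MAD family?
\end{question}

A Fubini sum over a tall summable ideal has an uncountable compact MAD family. An
iterated Fubini sum in which only limsup ideals occur has no infinite analytic one.
Our results say nothing about summable ideals placed below the root.

\begin{question}
Let $\J$ be the Fubini sum over $\fin$ of copies of $\I_f$, where $f(k)=1/(k+1)$. Is
there an infinite analytic $\J$-MAD family?
\end{question}

Finally, the proofs of Theorems~\ref{t.fub} and~\ref{t.dens} depend on Suslin
representations. We have not shown that the Ramsey property alone gives the same
conclusions, as it does for the ideals treated in \cite{hlz}. By
Theorem~\ref{t.sum}, it cannot do so for the summable ideal.

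\end{document}
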